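# Lost variance as noise: a short proof of the Carlen–Gangbo theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlen and Gangbo proved that the Wasserstein steepest descent step for the entropy has a unique solution when the mean and variance are prescribed. The difficulty is that a weak limit of a minimizing sequence may lose variance. We put the lost variance back as independent Gaussian noise. This restores the constraint and the limiting transport cost exactly, and it cannot increase the entropy. The resulting proof takes half a page and uses nothing about optimal transport beyond the definition of the distance. The same argument handles a prescribed covariance matrix. It also shows that covariance-constrained geodesics always exist.

## 1. The theorem and its earlier proofs

Let $\mathcal P_2$ be the set of probability measures on $\mathbb R^d$ with finite second moment. With the normalization of [CG], put

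$$
W_2^2(\mu,\nu)=\inf\Big\{\tfrac12\,\mathbb E|X-Y|^2:\ X\sim\mu,\ Y\sim\nu\Big\}.
$$

The entropy is $S(\nu)=\int F\log F$ if $\nu$ has a density $F$, and $S(\nu)=+\infty$ otherwise. We write $S(Y)$ for the entropy of the law of $Y$. For $u\in\mathbb R^d$ and $\theta>0$, let

$$
\mathcal E=\Big\{\nu\in\mathcal P_2:\ \int y\,\mathrm d\nu=u,\quad \frac1d\int|y-u|^2\,\mathrm d\nu=\theta\Big\}.
$$

**Theorem 1.** *For every $\mu\in\mathcal P_2$ and $h>0$, the functional*

$$
I(\nu)=\frac{W_2^2(\mu,\nu)}{\theta}+hS(\nu)
$$

*has exactly one minimizer on $\mathcal E$. The minimizer has a density.*

The main theorem of Carlen and Gangbo [CG, Theorem 5.2] is the case in which $\mu$ has a density and belongs to $\mathcal E$.

**Earlier proofs.** Without the constraint, existence follows from the direct method [JKO]. The set $\mathcal E$ is not weakly closed, and I know of two published ways around this.

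* Carlen and Gangbo use Brenier's theorem and Kantorovich duality to pass to a dual problem in two multipliers and two convex potentials. They solve it by a priori estimates when the datum is supported on a ball and bounded below there. They reach general data by approximation, using the Euler–Lagrange equation to obtain uniform integrability of second moments [CG, §§4–5].
* Tudorascu [T] gave the simplest earlier proof I know, following a route suggested at the end of [CG]. One adds a multiple of the second moment to the functional, solves this family of unconstrained problems, and shows that some value of the multiplier gives the required variance. This rests on a separate theorem, conjectured in [CG] and proved in [T]: the unconstrained step increases the second moment.

**What is new.** The proof below is the ordinary direct method with one added step, which turns the weak limit into an admissible competitor. There is no need to rule out a loss of variance. The proof therefore needs no transport map, duality, multiplier, Euler–Lagrange equation, moment monotonicity or approximation of the data.

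Section 2 contains the whole proof. Section 3 gives two further results by the same method.

Two ingredients have precedents. Adding Gaussian noise to fill up a covariance constraint is a familiar device in information theory. The convergence of $\mathbb E[X_n\cdot Y_n]$, which is part of identity (3) below, is also known [AGS, Lemma 5.2.4], though here it needs no separate argument. The point is to apply the device to the *joint* covariance of a coupling, so that the constraint and the cost are repaired together.

## 2. Proof of Theorem 1

### Standard facts

We use the following basic facts about weak convergence [B, Theorems 3.4, 3.5, 5.1].

**(W)** If $\sup_n\mathbb E|V_n|^2<\infty$, then a subsequence of the random vectors $V_n$ converges in law to some $V$. Along it, $\mathbb Ef(V_n)\to\mathbb Ef(V)$ for continuous $f$ of at most linear growth. For continuous $f\ge0$ we have $\mathbb Ef(V)\le\liminf\mathbb Ef(V_n)$ (Fatou's lemma).

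We also use two textbook properties of the entropy.

**(S1)** If $Y_n\to Y$ in law and $\sup_n\mathbb E|Y_n|^2<\infty$, then $S(Y)\le\liminf S(Y_n)$.

**(S2)** If $Y$ and $Z$ are independent and square integrable, then $S(Y+Z)\le S(Y)$.

We recall why they hold. Let $\rho=c\,e^{-|y|}\mathrm dy$ be normalized to have mass one. Then

$$
S(\nu)=H(\nu\,|\,\rho)-\int|y|\,\mathrm d\nu+\log c. \tag{1}
$$

The relative entropy $H(\cdot\,|\,\rho)$ is nonnegative and weakly lower semicontinuous [DE, Lemmas 1.4.1, 1.4.3]. Together with (W), this gives (S1).

For (S2), we may assume that $Y$ has a density $F$ with $\eta(F)\in L^1$, where $\eta(t)=t\log t$. Then $Y+Z$ has density $G(y)=\mathbb E F(y-Z)$. Jensen's inequality gives $\eta(G(y))\le\mathbb E\,\eta(F(y-Z))$, and we integrate in $y$.

### Existence

Let $m=\inf_{\mathcal E}I$. It is finite, by (1) and because $\mathcal E$ contains a nondegenerate Gaussian.

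*Step 1: take a limit.* Choose random vectors $V_n=(X_n,Y_n)$ in $\mathbb R^{2d}$, with $X_n\sim\mu$ and the law of $Y_n$ in $\mathcal E$, such that

$$
\frac1{2\theta}\,\mathbb E|X_n-Y_n|^2+hS(Y_n)\longrightarrow m. \tag{2}
$$

The number $\mathbb E|V_n|^2$ does not depend on $n$. After passing to a subsequence, $V_n$ converges in law to some $V=(X,Y)$, and the $2d\times2d$ matrices $\operatorname{Cov}V_n$ converge to some $\Sigma$. Clearly $X\sim\mu$. By (W), we have $\mathbb EV_n\to\mathbb EV$ and

$$
\operatorname{Var}(a\cdot V)\le\lim_n\operatorname{Var}(a\cdot V_n)=a\cdot\Sigma a\qquad\text{for all }a\in\mathbb R^{2d}.
$$

So the matrix $\Sigma-\operatorname{Cov}V$ is positive semidefinite.

*Step 2: add the missing covariance.* Let $(Z',Z)$ be a centred Gaussian vector in $\mathbb R^d\times\mathbb R^d$, independent of $V$, with covariance $\Sigma-\operatorname{Cov}V$. Since $X$ and all the $X_n$ have the same law, $\operatorname{Cov}Z'=0$, so $Z'=0$. Hence $(X,Y+Z)$ has mean $\lim\mathbb EV_n$ and covariance $\lim\operatorname{Cov}V_n$. In other words,

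$$
\mathbb E\,q(X,Y+Z)=\lim_n\mathbb E\,q(X_n,Y_n)\quad\text{for every polynomial $q$ of degree at most 2.} \tag{3}
$$

*Step 3: compare.* The constraints and the transport cost are all given by such polynomials. So the law $\nu$ of $Y+Z$ lies in $\mathcal E$, and

$$
W_2^2(\mu,\nu)\le\tfrac12\,\mathbb E|X-(Y+Z)|^2=\lim_n\tfrac12\,\mathbb E|X_n-Y_n|^2 .
$$

By (S2) and (S1),

$$
S(\nu)\le S(Y)\le\liminf_n S(Y_n).
$$

With (2), these two bounds give $I(\nu)\le m$. Thus $\nu$ is a minimizer. It has a density because $S(\nu)<\infty$.

### Uniqueness

This is the usual convexity argument, as in [CG]. The set $\mathcal E$ is convex. The function $W_2^2(\mu,\cdot)$ is convex, because a mixture of couplings is a coupling of the mixtures. The entropy is strictly convex where it is finite, because $t\log t$ is strictly convex. The average of two distinct minimizers would therefore have $I<m$. ∎

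### Remark: the noise turns out to be zero

Since $I(\nu)\ge m$, Step 3 forces $S(Y+Z)=S(Y)$. Equality in Jensen's inequality means that $F(\cdot-z)=G$ almost everywhere, for almost every value $z$ of $Z$. The densities $F$ and $G$ have the same mean, so $Z=0$ almost surely.

Thus $Y$ itself has the minimizing law. This applies to any subsequence of any minimizing sequence, so every minimizing sequence converges weakly to the minimizer, with no loss of variance. Compactness is here a consequence of existence.

## 3. Two further results

Nothing in this section is needed for Theorem 1. Let $K$ be a nonempty compact set of positive semidefinite $d\times d$ matrices, and put

$$
\mathcal E_K=\Big\{\nu\in\mathcal P_2:\ \int y\,\mathrm d\nu=u,\quad\operatorname{Cov}\nu\in K\Big\}.
$$

The choice $K=\{A\succeq0:\operatorname{tr}A=d\theta\}$ gives $\mathcal E$. The choice $u=0$, $K=\{\mathrm{Id}\}$ gives the constraint studied by Burger, Erbar, Hoffmann, Matthes and Schlichting [BEHMS].

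### Other constraints and energies

**Theorem 2.** *Let $\Phi:\mathcal P_2\to(-\infty,+\infty]$ satisfy (S1) and (S2) in place of $S$. For every $\mu\in\mathcal P_2$, the functional $W_2^2(\mu,\cdot)+\Phi$ attains its infimum on $\mathcal E_K$. The minimizer is unique if $\Phi$ is a positive multiple of $S$, and $K$ is convex and contains a positive definite matrix.*

*Proof.* If the infimum is $+\infty$, existence is trivial. Otherwise Steps 1–3 apply. The second moments are bounded because $K$ is bounded. By (3), $\operatorname{Cov}(Y+Z)=\lim\operatorname{Cov}Y_n$, and this lies in $K$ because $K$ is closed.

Under the additional hypotheses, $\mathcal E_K$ is convex and contains a Gaussian of finite entropy, so the uniqueness argument applies as well. ∎

For example, $\Phi=0$ shows that every $\mu\in\mathcal P_2$ has a nearest point among the measures with a given mean and covariance.

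### Constrained geodesics

Loss of variance is also the obstacle to finding shortest curves in $\mathcal E_K$. For $\mathcal E$, Carlen and Gangbo avoid it by an explicit construction [CG, Theorem 3.5]. For $K=\{\mathrm{Id}\}$, geodesics are shown to exist in [BEHMS] when the endpoints are sufficiently close or suitably symmetric. I have not found the case of arbitrary endpoints in the literature. It follows by adding a Gaussian process instead of a Gaussian vector.

**Theorem 3.** *Suppose that $K$ is also convex. Then any $\nu_0,\nu_1\in\mathcal E_K$ are joined by a Lipschitz curve in $\mathcal E_K$ whose $W_2$-length is minimal among all curves in $\mathcal E_K$ that join them.*

*Proof.* Translate so that $u=0$. If $A\sim\nu_0$ and $B\sim\nu_1$ are independent, the laws of $\cos(\pi t/2)A+\sin(\pi t/2)B$ form a Lipschitz curve in $\mathcal E_K$. So the infimum $L$ of the lengths is finite. Parametrizing at constant speed, choose $L_n$-Lipschitz curves $(\nu^n_t)_{t\in[0,1]}$ in $\mathcal E_K$ from $\nu_0$ to $\nu_1$, with $L_n\to L$.

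Let $T$ be the set of dyadic rationals in $[0,1]$. For $t\in2^{-n}\mathbb Z\cap[0,1]$, take $Y_n(t)\sim\nu_t^n$ to be a Markov chain in which consecutive terms are optimally coupled. For the other $t\in T$, put $Y_n(t)=Y_n(2^{-n}\lfloor2^nt\rfloor)$. For fixed $s,t\in T$ and all large $n$, the triangle inequality in $L^2$ gives

$$
\tfrac12\,\mathbb E|Y_n(t)-Y_n(s)|^2\le L_n^2\,|t-s|^2. \tag{4}
$$

The set $T$ is countable and the second moments are bounded, so the laws of the processes $Y_n$ are tight in $(\mathbb R^d)^T$. Pass to a subsequence along which $Y_n$ converges in law to a process $Y$ and all the matrices $\mathbb E[Y_n(s)Y_n(t)^{\mathsf T}]$ converge. By (W), $Y$ is centred. The Fatou argument of Step 1, applied to each finite set of times, shows that

$$
D(s,t)=\lim_n\mathbb E\big[Y_n(s)Y_n(t)^{\mathsf T}\big]-\mathbb E\big[Y(s)Y(t)^{\mathsf T}\big]
$$

is a positive semidefinite kernel. Let $(Z(t))_{t\in T}$ be a centred Gaussian process with covariance $D$, independent of $Y$, and put $\widetilde Y=Y+Z$.

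The laws of $Y_n(0)$ and $Y_n(1)$ do not depend on $n$. Hence $Z(0)=Z(1)=0$, so $\widetilde Y(0)\sim\nu_0$ and $\widetilde Y(1)\sim\nu_1$. All first and second moments of $\widetilde Y$ are the limits of those of $Y_n$. Therefore the law of $\widetilde Y(t)$ lies in $\mathcal E_K$, and (4) gives

$$
\tfrac12\,\mathbb E|\widetilde Y(t)-\widetilde Y(s)|^2\le L^2|t-s|^2\qquad(s,t\in T).
$$

Extend $\widetilde Y$ to $[0,1]$ by continuity in mean square. Means and covariances are continuous under this convergence and $K$ is closed, so the laws remain in $\mathcal E_K$. They form an $L$-Lipschitz curve from $\nu_0$ to $\nu_1$, whose length is at most $L$. ∎

The problem in [BEHMS] is stated as minimization of the action $\int_0^1\!\int\frac12|v_t|^2\,\mathrm d\nu_t\,\mathrm dt$ over weakly continuous constrained solutions of $\partial_t\nu_t+\nabla\cdot(v_t\nu_t)=0$. By [AGS, Theorem 8.3.1], a solution of finite action is absolutely continuous in $W_2$, and its squared metric speed is at most $\int\frac12|v_t|^2\,\mathrm d\nu_t$ for almost every $t$. The same theorem gives every absolutely continuous curve a velocity field for which equality holds. So the infimum of the action is the square of $L$, and the curve of Theorem 3 attains it.
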